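\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\vv}{\mathbf{v}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Regularity and uniqueness of KPP fronts in space-time periodic advection and their breakdown at resonant speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Kolmogorov--Petrovsky--Piskunov (KPP) fronts in space-time periodic incompressible flows of mean zero. The front profile solves a degenerate equation, and for a general KPP reaction $f$ it has not been known to be continuous. We prove that in every direction, at almost every admissible speed, the profile is a strictly decreasing classical solution and accounts for all planar waves of that speed. In rational directions this holds at every speed that is not in resonance with the periods, the minimal speed included. It holds at all admissible speeds if $f(u)/u$ is nonincreasing. Some restriction is necessary: we construct a smooth flow and a smooth KPP reaction for which no continuous front of minimal speed exists.
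\end{abstract}

\section{Introduction}

Reaction-diffusion fronts in steady periodic flows are well understood (\cite{BH,Xin} and references therein). In a steady flow a shift of the profile amounts to a shift of time, and KPP fronts are smooth, monotone and unique \cite{Ha,HR}. When the flow also varies periodically in time, this symmetry is lost, and even the continuity of the profile is in question.

We consider the equation
\begin{equation}\label{eq}
u_t=\Delta u+b(x,t)\cdot\nabla u+f(u),\qquad z=(x,t)\in\R^{N+1}.
\end{equation}
The field $b$ is smooth, $1$-periodic in each variable, divergence free in $x$, and of mean zero on $\cQ=[0,1]^{N+1}$. The reaction $f\in C^2([0,1])$ is KPP:
\begin{equation}\label{kpp}
f(0)=f(1)=0,\qquad f'(1)<0,\qquad 0<f(u)\le f'(0)u\quad\text{on }(0,1).
\end{equation}
Given a unit vector $k$ and a speed $c$, write $s=s(z)=k\cdot x-ct$. A \emph{profile} is a function of $(s,z)\in\R\times\R^{N+1}$ that is periodic in $z$.

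\begin{definition}
A \emph{wave} of speed $c$ is an entire solution $0<u<1$ of \eqref{eq} that tends uniformly to $1$ as $s\to-\infty$ and to $0$ as $s\to+\infty$. A \emph{front} is a Borel profile $U$ with the same uniform limits whose \emph{leaves} $u_\sigma(z)=U(s(z)-\sigma,z)$ are waves for almost every $\sigma$.
\end{definition}

A front is a weak solution of
\begin{equation}\label{front}
\cL_cU:=U_t-cU_s-(k\partial_s+\nabla)^2U-b\cdot(k\partial_s+\nabla)U=f(U).
\end{equation}
This equation differentiates only along the leaves and gives no regularity across them. Nolen, Rudd and Xin \cite{NRX} constructed a front, nonincreasing in $s$, with the minimal speed
\[
c^*=\min_{\nu>0}\mu(\nu)/\nu .
\]
Here $\mu(\nu)$ is the principal periodic eigenvalue of
\[
\Delta+(b-2\nu k)\cdot\nabla+\nu^2-\nu\, b\cdot k+f'(0)-\partial_t .
\]
They left open whether their front solves \eqref{front} classically. Monotone fronts exist for all $c\ge c^*$; see Weinberger \cite{We}, Nadin \cite{Na}, and Fang, Yu and Zhao \cite{FYZ}. The best regularity result we know is Nadin's: if $f(u)/u$ is nonincreasing, there is a Lipschitz front. Stability and uniqueness under extra assumptions of this kind are studied in \cite{MOZ,Sh}. The steady theory suggests that every $c\ge c^*$ should have the following property.

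\begin{definition}\label{regular}
The speed $c$ is \emph{regular} if there is a front $U\in C^2$ with $U_s<0$ such that every wave of speed $c$ is a leaf of $U$.
\end{definition}

Call $c$ \emph{resonant} if $c\in k\cdot\mathbb Q^N$, and call $k$ \emph{rational} if it is a multiple of an integer vector.

Our first main result, Theorem \ref{main}, needs no assumption on $f$ beyond \eqref{kpp}. Almost every $c>c^*$ is regular, in every direction. In rational directions every nonresonant $c\ge c^*$ is regular. In every direction the front of a nonresonant speed is unique up to translation. If in addition $f(u)/u$ is nonincreasing, all speeds $c\ge c^*$ are regular. These statements rest on Theorem \ref{exist}, which gives the exact decay of every wave. This includes the case $c=c^*$, left open in \cite{Na}.

Our second main result, Theorem \ref{counter}, shows that the unrestricted statement is false. In every direction in the plane there are smooth $b$ and $f$ for which $c^*$ is resonant and not regular. If $k$ is irrational, there is no continuous front of speed $c^*$ at all. The cause is an eddy that travels with the front and ignites abruptly as $\sigma$ increases.

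We add two remarks. First, the definition of a front in \cite{NRX} asks that $(k\partial_s+\nabla)U$ be continuous. If this meant joint continuity in $(s,z)$, then integration along leaves from $s=+\infty$ would make $U$ continuous. By Theorem \ref{counter}, that requirement has to be read leaf by leaf. Second, when both $k$ is rational and $c$ is resonant, a periodic relabeling of the leaves turns one front into another. This is why Definition \ref{regular} states uniqueness for waves.

Several classical ideas enter the proofs. We use the sliding method \cite{BN}, and exponential barriers like those of \cite{Na}. The argument for rational directions is modeled on Denjoy's distortion estimate for circle maps \cite{De}. The argument for almost every speed differentiates a monotone function of the parameter, in the spirit of Struwe \cite{St}. The counterexample uses the thermal explosion problem of Frank-Kamenetskii and Gelfand \cite{Ge}.

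Section 2 determines the decay of waves and constructs a least front. Section 3 proves regularity and uniqueness, and section 4 contains the counterexample. The facts we need about the eigenvalue problem are proved in section 5, and section 6 lists what remains open.

\section{Existence of Fronts: Prescribed Amplitude}

Fix $k$ and $c\ge c^*$. Put $r=f'(0)$ and $L=\partial_t-\Delta-b\cdot\nabla$. Extend $f$ to a $C^2$ function on $\R$ with $f'$ and $f''$ bounded. The letters $C$ and $\kappa$ denote large and small positive constants.

Let $\phi_\nu>0$ be the eigenfunction for $\mu(\nu)$. Then $E_\nu=e^{-\nu s}\phi_\nu$ satisfies
\[
(L-r)E_\nu=(c\nu-\mu(\nu))E_\nu .
\]
Let $\lambda$ be the least positive root of $\mu(\lambda)=c\lambda$, and let $E=E_\lambda$. Since $\mu''>0$ (Lemma \ref{app}), we have $\mu'(\lambda)<c$ if $c>c^*$, and $\mu'(\lambda)=c$ if $c=c^*$. Fix $\lambda_1\in(\lambda,2\lambda)$, with $\mu(\lambda_1)<c\lambda_1$ if $c>c^*$. For small $\beta>0$ define
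\[
\begin{array}{llll}
h=E, & \omega=E_{\lambda_1}, & h_\beta=E_{\lambda-\beta} & (c>c^*),\\[2pt]
h=-\partial_\lambda E_\lambda, & \omega=E-E_{\lambda_1}, & h_\beta=(E_{\lambda-\beta}-E)/\beta & (c=c^*).
\end{array}
\]
In both cases $(L-r)h=0$, the function $(L-r)\omega$ is a positive multiple of $E_{\lambda_1}$, and $\omega/h=O(1/s)$ as $s\to\infty$. We say that $Z$ has \emph{amplitude} $B$ if $Z/h\to B$ uniformly as $s\to+\infty$.

\begin{theorem}\label{exist}
(a) Every wave of speed $c$ has a positive amplitude.

(b) There is a front $U$, nonincreasing in $s$, with $U=h+O(\omega)$ as $s\to\infty$, such that each leaf $u_\sigma$ is the least wave of amplitude at least $e^{\lambda\sigma}$.
\end{theorem}

We call $U$ the \emph{least front}. For $\ell\in\Z^{N+1}$, the leaves of any profile satisfy
\begin{equation}\label{equi}
u_\sigma(z+\ell)=u_{\sigma-s(\ell)}(z).
\end{equation}
All our weights and barriers are profiles. An estimate for $u_0$ therefore holds for $u_\sigma$, with the same constants, once $s$ is replaced by $s-\sigma$. We usually write out only the case $\sigma=0$.

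\subsection{Comparison Lemmas}

Choose $\alpha>0$ so that $Le^{as}\ge\frac14f'(1)e^{as}$ for $0\le a\le2\alpha$. For $s\le0$ let $p=W=e^{\alpha s}$. For $s\ge0$ let $p=e^{-\lambda_1s}$, and let $W=e^{-\lambda s}$ if $c>c^*$ and $W=(1+s)e^{-\lambda s}$ if $c=c^*$. Then $W^2\le Cp$, and $h\asymp W$ for large $s$. On $0\le s\le1/\beta$,
\begin{equation}\label{hbeta}
|h_\beta|+|\nabla h_\beta|\le CW,\qquad (L-r)h_\beta\le-\kappa\beta E,\qquad E\ge\kappa\beta W .
\end{equation}

A potential $V$ is \emph{admissible}, with constant $C_0$, if
\[
|V|\le C_0,\qquad |V-r|\le C_0e^{-\lambda_1s/2}\ \ (s\ge0),\qquad V\le\tfrac12f'(1)\ \ (s\le-C_0).
\]
The main example is $V[u,u']=\int_0^1f'(u+\theta(u'-u))\,d\theta$ for two waves $u,u'$ that have amplitudes. We take $R$ large, depending on $C_0$. Then
\begin{equation}\label{barriers}
\begin{array}{ll}
0<\omega\le h\le1,\quad (L-V)\omega\ge\kappa p+2|(L-V)h| & (s\ge R),\\[2pt]
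(L-V)e^{as}\ge\kappa e^{as},\quad 0\le a\le2\alpha & (s\le-R).
\end{array}
\end{equation}

\begin{lemma}\label{ext}
Let $V$ be admissible. Let $Z$ be bounded, with $(L-V)Z\le0$ for $|s|>R$, $Z\le0$ for $|s|=R$, and $\limsup_{s\to\infty}Z/h\le0$. Then $Z\le0$ for $|s|\ge R$.

The statement also holds for each half-space separately, and on $\{t\le T\}$. The bounds on $V$ are needed only where $Z>0$.
\end{lemma}

\begin{proof}
Suppose a domain carries a function $\Gamma\asymp1$ with $(L-V)\Gamma\ge\kappa\Gamma$. Then the maximum principle holds there for bounded functions defined for all past times, because the influence of the distant past decays exponentially. Take $\Gamma=1$ for $s<-R$. Take $\Gamma=h+\omega$ in the slabs $R<s<R'$ with $R'$ large, to obtain $Z\le\eps(h+\omega)$ for every $\eps>0$. For the last assertion, apply the argument to $Z_+$.
\end{proof}

The choice $\Gamma=C-e^{As}$ with $A$ large shows likewise that $L$ obeys the maximum principle in every slab. The same holds with $b$ replaced by any bounded drift.

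Lemma \ref{ext} and \eqref{barriers} have the following consequence. If $Z$ is bounded, has amplitude $B$, and $|(L-V)Z|\le p$, then
\begin{equation}\label{tails}
|Z-Bh|\le CM\omega\ \ (s\ge R),\qquad |Z|\le CMe^{\alpha s}\ \ (s\le-R),
\end{equation}
where $M=1+|B|+\sup_{|s|\le R}|Z|$.

\begin{lemma}\label{psi}
There is a smooth profile $\psi=O(W)$, equal to $h-K\omega$ for large $s$ and at most $-\kappa W$ for large $-s$, such that
\[
\kappa p\le-(L-V)\psi\le Cp
\]
for all admissible $V$. If $d\ge0$ is a bounded solution of $(L-V)d=0$ with amplitude $B$, then $d\ge B\psi$. Moreover $d\ge\kappa BW$ on each half-space $s\ge s_0$, with $\kappa$ depending on $s_0$.
\end{lemma}

\begin{proof}
Choose $K\ge1$ so that $\psi_1=h-K\omega$ is negative near $s=R$. Choose $R_1>R$ so that $\psi_1\ge h/2$ for $s\ge R_1$. Take $A>\alpha$ with $(L+C_0)e^{As}\le-e^{As}$, and put $\psi_2=\delta(e^{As}-\delta'e^{\alpha s})$.

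For small $\delta'$, \eqref{barriers} gives $(L-V)\psi_2\le-\kappa p$ for $s\le R_1$, and $\psi_2>0$ for $s\ge-R$. For small $\delta$ we have $\delta e^{As}<\psi_1$ near $s=R_1$. Let $\psi=\psi_2$ for $s\le R$, and $\psi=\psi_1$ for $s\ge R_1$. In between, let $\psi$ be a convex smoothing of $\max(\psi_1,\psi_2)$. If the smoothing is fine enough, the strict differential inequality persists and $\psi\le\max(\psi_1,\delta e^{As})$ there.

Lemma \ref{ext} gives $d\ge B\psi_1$ for $s\ge R$. Since $(L+C_0)d\ge0$, the maximum principle for $L+C_0$ gives $d\ge B\delta e^{As}$ for $s\le R_1$. Both lower bounds follow.
\end{proof}

\begin{lemma}\label{mp}
Let $V$ be admissible, and let $\Phi\ge0$ be bounded with $(L-V)\Phi\ge p$. If $Z$ is bounded, has amplitude $0$, and $(L-V)Z\le p$, then $Z\le\Phi$.
\end{lemma}

\begin{proof}
By Duhamel's formula, any $Y\ge0$ with $(L-V)Y\ge p$ satisfies $Y\ge\kappa$ for $|s|\le R$. Hence there is a least $m\ge1$ with $Z\le m\Phi$ for $|s|\le R$. By Lemma \ref{ext}, $m\Phi-Z\ge0$ everywhere. If $m>1$, then $m\Phi-Z\ge\kappa(m-1)$ for $|s|\le R$, so $m$ is not least.
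\end{proof}

\subsection{Amplitude of a Wave}

We prove Theorem \ref{exist}(a). Let $u$ be a wave.

{\bf Step 1:} We show that $u\le Ce^{-\lambda_1s/2}$. For $0\le\nu\le\lambda_1/2$ we have $\mu(\nu)-c\nu\ge4\kappa$. Let $\phi_\nu^*>0$ be the adjoint eigenfunction. Given $z_0=(x_0,t_0)$, put
\[
\Psi=e^{\nu s}\phi_\nu^*\exp\Bigl(-\eta\sqrt{1+|x-x_0-c(t-t_0)k|^2}\Bigr).
\]
Fix $\eta>0$, independent of $\nu$ and $z_0$, so small that $(L^*-r)\Psi\le-3\kappa\Psi$.

Suppose that $u\le Ce^{-\nu_0s}$ for $s\ge0$, which is true for $\nu_0=0$. Let $\nu\le\nu_0+\eta/2$. Then $m(t)=\int u\Psi\,dx$ is bounded on $\R$. Since $ru-f(u)\le\kappa u$ for large $s$,
\[
m'\ge3\kappa m-\int(ru-f(u))\Psi\,dx\ge2\kappa m-C,
\]
with $C$ independent of $z_0$. A bounded solution of this inequality satisfies $m\le C/2\kappa$. The local $L^1$--$L^\infty$ estimate now gives $u(z_0)\le Ce^{-\nu s(z_0)}$. Finitely many repetitions prove the claim.

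Let $\cM=E^{-1}(L-r)E$ and $w=u/E$. For small $a>0$, Step 1 and \eqref{kpp} give
\[
\cM w=-F,\qquad 0\le F\le Ce^{-a|s|}.
\]
Also $w\to0$ as $s\to-\infty$. We use the functions $\xi$ and $X$ and the velocity $\vv$ of Lemma \ref{app}. Below, solutions of $\cM Z=F$ are obtained as increasing limits of solutions with zero data at time $-n$.

{\bf Step 2:} Let $c>c^*$. Then $\cM\xi$ is a negative constant. For small $a$, the function $\Gamma=1/(1+e^{a\xi})$ therefore satisfies $\cM\Gamma\ge\kappa e^{-a|s|}$. So $\cM Z=F$ has an entire solution with $0\le Z\le C\Gamma$.

Now $H=w+Z$ is a positive entire solution of $\cM H=0$, and it is bounded for $s\le0$. By Harnack's inequality, $H(z)\le CH(z+T(\vv,1))$ for all large $T$. Since $k\cdot\vv<c$, the point $z+T(\vv,1)$ eventually lies in $s\le0$. Thus $H$ is bounded, and hence equal to a constant $B>0$. It follows that $w\to B$ as $s\to\infty$.

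{\bf Step 3:} Let $c=c^*$, so that $\xi=h/E$, $\cM\xi=0$ and $k\cdot\vv=c$. We show that $w\le C(1+|s|)$.

The functions $G_\pm=E_{\lambda\pm a}/E\asymp e^{\mp as}$ satisfy $\cM G_\pm\le-\kappa G_\pm$. Fix $R_0$ with $\pm\xi\ge1$ for $\pm s\ge R_0$, and put $\Gamma_\pm=\mp K\xi-G_\pm$ with $K$ large. Let $\Gamma=\Gamma_\pm$ for $\pm s\ge R_0$, and $\Gamma=\min(\Gamma_+,\Gamma_-)$ in between. Then $\cM\Gamma\ge\kappa e^{-a|s|}$ and $|\Gamma|\le C(1+|s|)$.

So in the slab $|s|<2T$ the equation $\cM Z=F$ has a solution with $0\le Z\le CT$. The positive solution $w+Z$ is at most $CT$ on $s=0$. Harnack's inequality gives $w\le CT$ for $|s|\le T$.

{\bf Step 4:} We show that $w/\xi$ has a positive limit. Using the barrier $C(C-G_+)$, solve $\cM Z=F$ in $s>0$ with $0\le Z\le C$, and put $H=w+Z$. Let $B_-\le B_+$ be the lower and upper limits of $H/\xi$ as $s\to\infty$. By the maximum principle in slabs, the solutions
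\[
H_1=H-B_-\xi+C,\qquad H_2=B_+\xi-H+C
\]
are nonnegative for $s\ge0$. Both satisfy $\liminf H_i/\xi=0$.

Suppose that $B_+>B_-$. Let $z_T$ be the point with $t=-4T^2$ and $x=\vv t+Tk$, so that $s(z_T)=T$. For one index $i$ and a sequence $T\to\infty$, we have $H_i(z_T)\ge\kappa T$.

We use a boundary barrier of Krylov's type \cite{Kr}. Fix $z_0$ with $s(z_0)>0$. Let $1/\beta=\delta T$, and define
\begin{gather*}
\mathcal R=\{0<s<\delta T,\ |X-X(z_0)|<T,\ t_0-T^2<t\le t_0\},\\
\Psi=h_\beta/E-C_1\delta T^{-1}\bigl(|X-X(z_0)|^2+t_0-t\bigr)-C_2 .
\end{gather*}
By \eqref{hbeta} we may fix $C_1$ and $C_2$ so that $\Psi\le C_1\delta T$ on the face $s=\delta T$, and $\Psi\le0$ on the rest of the parabolic boundary. Since $\cM X=0$,
\[
\cM\Psi\le-\kappa/(\delta T)+C\delta/T\le0
\]
for a fixed small $\delta$. For large $T$, Harnack's inequality gives $H_i\ge\kappa T$ on the face $s=\delta T$, with $\kappa$ independent of $z_0$. Hence $H_i\ge\kappa\Psi$ in $\mathcal R$. Letting $T\to\infty$ gives $H_i(z_0)\ge\kappa(\xi(z_0)-C_2)$ for every $z_0$. This contradicts $\liminf H_i/\xi=0$.

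Thus $w/\xi\to B\ge0$. Suppose that $B=0$. Since $\cM w\le0$, comparison in slabs with affine functions of $\xi$ gives $w\le\sup_{s=-T}w$ for $s\ge-T$. Letting $T\to\infty$ gives $w\le0$, which is false. This proves (a).

\subsection{Construction of the Least Front}

Choose $K$ so large that $h-K\omega<0$ near $s=R$. Choose $R_1$ with $h-K\omega\ge h/2$ for $s\ge R_1$, and then choose $\delta>0$ small. Put
\[
\underline w=\begin{cases}\delta,& s\le R,\\ \max(\delta,h-K\omega),& R\le s\le R_1,\\ h-K\omega,& s\ge R_1.\end{cases}
\]
By \eqref{barriers} and $f\ge0$, this is a subsolution of \eqref{eq}. Let $\overline w=1$ for $s\le R$, and $\overline w=\min(1,h+K'\omega)$ for $s\ge R$, with $K'$ large. By \eqref{kpp}, $\overline w$ is a supersolution, and $\overline w\ge\underline w$.

For $\Lambda>\|f'\|_\infty$, the operator $L+\Lambda$ has a positive inverse on $L^\infty(\R^{N+1})$. The iteration
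\[
(L+\Lambda)w_{n+1}=f(w_n)+\Lambda w_n,\qquad w_0=\underline w,
\]
increases to a solution $u_0\le\overline w$. This solution lies below every bounded distributional supersolution that lies above $\underline w$. The shifted barriers give solutions $u_\sigma$ satisfying \eqref{equi}. They are the leaves of a profile $U=h+O(\omega)$.

We have $U\ge\delta$ for $s\le R$. By comparison with $g'=f(g)$, the only entire solution with values in $[\delta,1]$ is $1$. Taking limits of translates, we find that $U\to1$ uniformly as $s\to-\infty$. Lemma \ref{ext} then gives
\begin{equation}\label{left}
1-U\le Ce^{2\alpha s}.
\end{equation}

Let $u$ be a wave of amplitude at least $1$. At points of $s\ge R$ where $h-K\omega>u$, both functions lie in $(0,h]$. So Lemma \ref{ext} applies and gives $u\ge h-K\omega$ for $s\ge R$. Since $Lu\ge0$, the maximum principle in slabs gives $u\ge\delta$ for $s\le R_1$. Hence $u\ge\underline w$, and so $u\ge u_0$. In particular $u_\sigma$ is nondecreasing in $\sigma$. This completes the proof of Theorem \ref{exist}.

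We record two consequences of minimality. First, the one-sided limits $u_{\sigma\pm}$ are waves of amplitude $e^{\lambda\sigma}$, so $u_{\sigma-}=u_\sigma$. Second, $u_0$ does not depend on $K$ or $\delta$. Taking $K$ large and $\delta$ small, we obtain the following.

\begin{lemma}\label{least}
Let $\bar u$ be a bounded distributional supersolution of \eqref{eq}. Suppose that $\bar u\ge h-C\omega$ for large $s$, and that $\bar u$ has a positive infimum on each half-space $s\le s_0$. Then $u_0\le\bar u$.
\end{lemma}

\section{Regularity and Uniqueness of Fronts}

\begin{theorem}\label{main}
Let $f$ satisfy \eqref{kpp}.
\begin{itemize}
\item[(i)] If $f(u)/u$ is nonincreasing, every $c\ge c^*$ is regular.
\item[(ii)] If $k$ is rational, every nonresonant $c\ge c^*$ is regular. Each compact subset of $(c^*,\infty)$ contains only finitely many speeds that are not regular.
\item[(iii)] For every $k$, almost every $c>c^*$ is regular.
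\item[(iv)] For every $k$ and every nonresonant $c\ge c^*$, each front of speed $c$ agrees almost everywhere with a translate in $s$ of the least front.
\end{itemize}
In (i)--(iii), the front of Definition \ref{regular} is the least front, and it is $C^\infty$ if $f$ is.
\end{theorem}

Throughout this section $U$ is the least front. For $0<\delta\le1$ put
\[
d_\delta=\frac{u_\delta-u_0}{\delta},\qquad V_\delta=V[u_0,u_\delta],\qquad B_\delta=\frac{e^{\lambda\delta}-1}{\delta}.
\]
The $V_\delta$ are admissible with a fixed constant. The function $d_\delta$ solves $(L-V_\delta)d_\delta=0$ and has amplitude $B_\delta$. Lemma \ref{psi} therefore gives
\begin{equation}\label{lower}
d_\delta\ge B_\delta\psi .
\end{equation}
Let $\zeta(s)$ be a smooth cut-off, equal to $0$ for $s\le R$ and to $1$ for $s\ge R+1$. We first prove uniqueness by sliding. We then reduce (i)--(iii) to an upper bound on $d_\delta$, and prove that bound in each case.

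\subsection{Uniqueness by Sliding}

\begin{lemma}\label{slide}
Let $\tilde U$ be a continuous front with $\tilde U/h\to1$ uniformly as $s\to\infty$. Then every wave of amplitude $e^{\lambda\sigma}$ equals the leaf $\tilde u_\sigma$.
\end{lemma}

\begin{proof}
Let $u$ be a wave of amplitude $1$, and let $\sigma\ge0$. On the set $\{u>\tilde u_\sigma\}$, the potential $V[u,\tilde u_\sigma]$ is admissible uniformly in $\sigma$. By Lemma \ref{ext}, the inequality $u\le\tilde u_\sigma$ holds everywhere once it holds for $|s|\le R$.

By Harnack's inequality, $u$ stays away from $0$ and $1$ for $|s|\le R$. So $u\le\tilde u_\sigma$ for large $\sigma$. If this inequality holds for some $\sigma>0$, then Lemma \ref{psi} gives $\tilde u_\sigma-u\ge\kappa$ for $|s|\le R$. By continuity it then holds for nearby $\sigma$. Hence $u\le\tilde u_0$. Sliding up from $\sigma=-\infty$ gives the reverse inequality.
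\end{proof}

\noindent{\bf Proof of Theorem \ref{main}(iv):}
Let $c$ be nonresonant, and let $j=u_{\sigma+}-u_\sigma$. By \eqref{equi}, $\int_{\cQ+\ell}j$ is the jump at $\sigma-s(\ell)$ of the bounded monotone function $\sigma'\mapsto\int_\cQ u_{\sigma'}$. Lattice points with different time coordinates give different values of $s(\ell)$. Hence only finitely many time levels contain a cell on which this integral exceeds a given positive number. The local $L^1$--$L^\infty$ estimate gives
\begin{equation}\label{jump}
\sup_x\,(u_{\sigma+}-u_\sigma)(x,t)\to0\qquad\text{as }t\to-\infty .
\end{equation}

Let $u$ be a wave of amplitude $1$. We claim that $u\le u_{0+}$. As in Lemma \ref{slide}, the number $\sigma_*=\inf\{\sigma\ge0:u\le u_\sigma\}$ is finite. Suppose that $\sigma_*>0$. Then there are $\sigma_n\uparrow\sigma_*$ and points $z_n$ with $|s(z_n)|\le R$ and $u(z_n)>u_{\sigma_n}(z_n)$.

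Translate $z_n$ into $\cQ$ by lattice vectors and pass to a limit. We obtain a wave $\hat u$ of some amplitude $e^{\lambda\sigma_0}$. With $\sigma=\sigma_0+\sigma_*$, it satisfies $\hat u\le u_{\sigma+}$ everywhere, and $\hat u\ge u_{\sigma-}=u_\sigma$ at some point.

By Lemma \ref{psi}, $u_{\sigma+}-\hat u$ has a positive lower bound on each slab. By \eqref{jump} and Lemma \ref{ext}, $\hat u\le u_\sigma$ for very negative $t$, and hence for all $t$. The amplitudes differ, so the strong maximum principle makes this inequality strict. This contradiction proves the claim.

Thus every wave of amplitude $e^{\lambda\sigma}$ lies between $u_\sigma$ and $u_{\sigma+}$. These two coincide for all but countably many $\sigma$. Finally, let $B(\sigma)$ be the amplitude of the leaf $\sigma$ of an arbitrary front. The measurable function $e^{-\lambda\sigma}B(\sigma)$ is invariant under the dense group $s(\Z^{N+1})$, so it is constant almost everywhere. This proves (iv). \qed

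\subsection{From Lipschitz to Classical Fronts}

\begin{proposition}\label{lip}
If $U$ is Lipschitz in $s$, then $c$ is regular. If $f\in C^\infty$, then also $U\in C^\infty$.
\end{proposition}

\begin{proof}
By \eqref{tails}, $d_\delta\le CW$, and $|d_\delta-B_\delta h|\le C\omega$ for $s\ge R$. Along a subsequence, $d_\delta$ therefore converges to a solution $v$ of $(L-f'(u_0))v=0$ with amplitude $\lambda$. By Lemma \ref{psi}, $v>0$, and $\Phi=C(v/\lambda-\psi)$ satisfies the hypothesis of Lemma \ref{mp}.

Let $Z$ be bounded with amplitude $B$. Applying Lemma \ref{mp} to multiples of $\pm(Z-Bv/\lambda)$ gives
\begin{equation}\label{apriori}
|Z|\le C\Bigl(|B|+\sup\frac{|(L-f'(u_0))Z|}{p}\Bigr)W .
\end{equation}
In particular, a bounded solution of the linearized equation is determined by its amplitude and its right hand side. So the limit $v$ is unique, and $\partial_\sigma u_\sigma$ exists. The same compactness and uniqueness show that it is continuous in $\sigma$.

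Now let $f\in C^{n+1}$. Suppose that for $1\le i\le n$ the derivative $\partial_\sigma^iu_\sigma$ is $O(W)$ and has amplitude $\lambda^ie^{\lambda\sigma}$. The difference quotients $Z$ of $\partial^n_\sigma u_\sigma$ satisfy
\[
|(L-f'(u_0))Z|\le CW^2\le Cp,
\]
and their right hand sides converge. By \eqref{apriori} and \eqref{tails}, the previous argument gives a continuous derivative of order $n+1$ with the same properties.

Schauder estimates supply the remaining derivatives in $(\sigma,z)$. So $U\in C^2$, and $U\in C^\infty$ for smooth $f$. Also $U_s=-v<0$. By Theorem \ref{exist}(a) and Lemma \ref{slide}, every wave is a leaf.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}(i):}
If $f(u)/u$ is nonincreasing, then $\min(1,e^{\lambda\delta}u_0)$ is a supersolution. Lemma \ref{least} gives $u_\delta\le e^{\lambda\delta}u_0$. So $U$ is Lipschitz in $s$, as Nadin \cite{Na} found for his fronts, and Proposition \ref{lip} applies. \qed

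\subsection{Lipschitz Bound: Rational Directions}

Let $k\cdot\Z^N=\gamma\Z$ with $\gamma>0$. The resonant speeds are then the rational multiples of $\gamma$.

\begin{proposition}\label{denjoy}
There is $q_0$ with the following property. If $c/\gamma$ is within $q^{-2}$ of a reduced fraction with denominator $q\ge q_0$, then $U$ is Lipschitz in $s$. The number $q_0$ is locally bounded for $c>c^*$.
\end{proposition}

The hypothesis holds for every irrational $c/\gamma$, and for every rational $c/\gamma$ with denominator at least $q_0$. So this proposition implies Theorem \ref{main}(ii).

\begin{proof}
Put $\eps=\gamma/q$, $\beta=q^{-2/5}$ and $D=d_\eps$. Let $d=d_\delta$ with $0<\delta\le\eps$. We bound
\[
m=\sup_{s\le1/\beta}\frac{d}{D+W},
\]
which is finite by \eqref{tails}. Constants below do not depend on $q$ or $\delta$. All functions considered are periodic under the lattice $k^\perp\cap\Z^N$, which has rank $N-1$. A \emph{window} is a time interval of length $q$.

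{\bf Step 1: averages over windows.} For each $n\in\Z$, choose a lattice point $\ell_n$ with time coordinate $n$ and $0\le s(\ell_n)<\gamma$. Let $\langle Z\rangle$ denote the average of $Z(\cdot+\ell_n)$ over $q$ consecutive integers $n$. Bounds on $\langle Z\rangle$ are meant for every choice of these integers. Put
\[
[Z]_j=\sup_{\text{windows }I}\ \frac1q\int_I\ \sup_{j\le s\le j+1}Z\ dt .
\]
Let $Z\ge0$ be a subsolution with a bounded potential. The local $L^1$--$L^\infty$ estimate and the periodicity give
\begin{equation}\label{window}
[Z]_j\le C\sup_{|s-j|\le C}\langle Z\rangle .
\end{equation}

Modulo $\gamma$, any $q$ consecutive numbers $s(\ell_n)$ lie within $\eps$ of distinct points of a translate of $\eps\Z$. So no point belongs to more than four of the corresponding intervals $[-s(\ell_n),\eps-s(\ell_n)]$. By \eqref{equi} and monotonicity,
\[
\langle D\rangle\le 4\gamma^{-1}(u_\gamma-u_{-\gamma}).
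\]
By \eqref{left} and \eqref{window}, $[D]_j\le Ce^{2\alpha j}$ for $j\le0$, and $[D]_j\le CW(j)$ for $j\ge0$. Summing over $j$, we get for every window $I$
\begin{equation}\label{distortion}
\int_I\eps\sup_xD\,dt\le C .
\end{equation}

{\bf Step 2: the tail.} For $s\ge R$ let $Z=(d-B_\delta(h+\omega))_+$. This is a subsolution of $L-V_\delta$ with amplitude $0$. So $\langle Z\rangle$ is a subsolution for the potential $r+C_0e^{-\lambda_1s/2}$. On $s=R$ we have $\langle Z\rangle\le m\langle D+W\rangle\le Cm$. Lemma \ref{ext} gives
\begin{equation}\label{Zav}
\langle Z\rangle\le Cm\,\omega\qquad(s\ge R).
\end{equation}

First apply this with $\delta=\eps$, for which $m\le1$. It gives $[Z/W]_j\le C/j$ for large $j$. Together with Step 1, this shows that $\rho(t)=1+\sup_{s\le1/\beta}D/W$ satisfies
\begin{equation}\label{rho}
\int_I\rho\,dt\le Cq\log q .
\end{equation}

Next we claim that, for every $\delta\le\eps$,
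\begin{equation}\label{bdry}
d\le(C+Cmq^{-1/5})W\qquad\text{on }s=1/\beta .
\end{equation}
If $c>c^*$, then \eqref{Zav} gives $Z\le Cmq\,\omega$. This is enough, since $\omega/W$ decays exponentially.

If $c=c^*$, then $\omega\asymp E$, so $[Z/E]_j\le Cm$ for large $j$. Take a cylinder as in Lemma \ref{app}, of radius $1/(2\beta)$, with top center on $s=1/\beta$. It lies in $|s-1/\beta|\le1/(2\beta)$ and its duration is less than $q$. So the mean of $Z/E$ over it is at most $Cmq\beta^2$. In this cylinder $Z/E$ is a subsolution of $\cM$ up to a potential of size $e^{-\kappa/\beta}$, which a bounded factor $\exp(-C\beta^2(t-t_0))$ removes. Lemma \ref{app} gives $Z/E\le Cmq\beta^2$ at the top center. Since $E\le C\beta W$ there and $q\beta^3=q^{-1/5}$, the claim follows.

{\bf Step 3: contraction.} For a small fixed $\kappa_0$, put
\[
\Phi=2D/B_\eps-\psi-\kappa_0\zeta h_\beta\qquad(s\le1/\beta).
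\]
By Lemma \ref{psi}, \eqref{lower} and \eqref{hbeta},
\[
\Phi\asymp D+W,\qquad (L-V_\eps)\Phi\ge\kappa\beta^2W .
\]
Here the errors from $\zeta$ and from $V_\eps-r$ are $O(\kappa_0p)$, and the term $-\psi$ absorbs them. Also $|V_\delta-V_\eps|\le C\eps D$. Therefore
\[
(L-V_\delta)\Phi\ge\Bigl(\frac{\kappa\beta^2}{\rho(t)}-C\eps\sup_xD\Bigr)\Phi .
\]
By \eqref{rho} and the Cauchy--Schwarz inequality, $\int_I\beta^2\rho^{-1}dt\ge\kappa q^{1/5}/\log q$.

On a window, compare $d$ with $\Phi$ times a function of $t$. Use $d\le Cm\Phi$ at the initial time, \eqref{bdry} on the lateral boundary, and \eqref{distortion}. At the final time this gives
\[
d\le\Bigl(C+Cmq^{-1/5}+Cm\exp\bigl(-\kappa q^{1/5}/\log q\bigr)\Bigr)(D+W).
\]
The final time is arbitrary, so $m\le C+m/2$ for $q\ge q_0$. Thus $m\le C$. By \eqref{tails}, $d_\delta\le Cq$ for all $\delta\le\eps$.

For $c>c^*$, all barriers and constants used here and in sections 2.1 and 2.3 can be chosen locally uniformly in $c$. Hence so can $q_0$.
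\end{proof}

\subsection{Lipschitz Bound: Almost Every Speed}

We prove Theorem \ref{main}(iii). The derivative of the front with respect to $c$ will provide the supersolution required in Lemma \ref{mp}.

Let $c$ range over a short compact interval $J\subset(c^*,\infty)$, on which $\lambda_1$, $\alpha$, $R$ and all constants can be chosen uniformly. We write $U^c$ and $h^c$ for the profiles of speed $c$. Note that $\cL_{c+\eta}=\cL_c-\eta\partial_s$. By \eqref{lower}, the measure $\mm=-\partial_sU^c$ satisfies $\mm\ge\lambda\psi$.

{\bf Step 1: comparison of two speeds.} For $K$ large and $K\eta>0$ small, put
\[
\bar U=U^c(s-K\eta,z)+\zeta\,(h^{c+\eta}-h^c)-(e^{\lambda K\eta}-1)\psi .
\]
Here $\lambda$ and $\psi$ belong to the speed $c$. Let $\mm_\eta$ be $\mm$ shifted by $K\eta$, and let $V=V[U^c(s-K\eta,z),\bar U]$, which is admissible. We have
\[
(\cL_{c+\eta}-r)(h^{c+\eta}-h^c)=-\eta\lambda h^c,\qquad \partial_s\psi=-\lambda\zeta h^c+O(p).
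\]
It follows that
\begin{gather}
\cL_{c+\eta}\bar U-f(\bar U)=\eta\,(\mm_\eta+g_\eta),\label{super}\\
g_\eta=-\lambda e^{\lambda K\eta}\zeta h^c-\frac{e^{\lambda K\eta}-1}{\eta}\,(\cL_c-V)\psi+O(p).\notag
\end{gather}
Moreover $\mm_\eta\ge\lambda e^{\lambda K\eta}\zeta h^c+O(p)$. The $O(p)$ terms are uniform in $K$. By Lemma \ref{psi} we may therefore fix $K$ so that
\begin{equation}\label{gain}
\mm_\eta+g_\eta\ge p,\qquad |g_\eta|\le CW .
\end{equation}

Thus $\bar U$ is a supersolution on almost every leaf of speed $c+\eta$. It equals $h^{c+\eta}+O(\omega)$ for large $s$. Since $\lambda$ decreases with $c$, \eqref{lower} gives
\[
\bar U\ge U^c+\zeta(h^{c+\eta}-h^c)\ge U^c-C\eta\,\zeta h^c\ge U^c/2 .
\]
So Lemma \ref{least} applies, and $U^{c+\eta}\le\bar U$ almost everywhere.

{\bf Step 2: differentiation in $c$.} Let $\varpi=1+e^{\lambda_1s/2}$, so that $\varpi p$ is integrable and $W\le C\varpi p$. Put
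\[
F^c=U^c-\zeta h^c,\qquad A(c)=\int_{\R\times\cQ}\varpi\,\bigl(F^c-\mathbf 1_{\{s<0\}}\bigr)\,ds\,dz .
\]
The integral converges by \eqref{left} and because $F^c=O(\omega)$ for large $s$. Since
\[
\bar U-U^{c+\eta}=F^c(s-K\eta,z)-F^{c+\eta}+O(\eta p),
\]
Step 1 gives
\[
0\le\int_{\R\times\cQ}\varpi\,(\bar U-U^{c+\eta})\le A(c)-A(c+\eta)+C\eta .
\]
So $A(c)-Cc$ is nonincreasing, and $A$ is differentiable almost everywhere. Fix a nonresonant $c$ at which $A$ is differentiable. It remains to show that $U=U^c$ is Lipschitz in $s$.

Along a sequence $\eta\to0$, the functions $(\bar U-U^{c+\eta})/\eta$ converge weakly to a measure $\nn\ge0$ with $\int_{\R\times\cQ}\varpi\,d\nn<\infty$. We may also assume that $g_\eta$ converges weak-$*$ to a function $g$.

In particular $U^{c+\eta}\to U$ in $L^1_{\rm loc}$. Leaves are monotone in $\sigma$ and equicontinuous in $z$. Hence $u^{c+\eta}_\sigma\to u_\sigma$ locally uniformly whenever $u_{\sigma+}=u_\sigma$. Use the coordinates $(\sigma,z)$, with $\sigma=s(z)-s$. For $\sigma$ in a compact part of $(\sigma_1,\sigma_2)$, both $\bar U$ and $U^{c+\eta}$ then lie between $u_{\sigma_1}-o(1)$ and $u_{\sigma_2}+o(1)$, locally uniformly in $z$.

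Subtract the equation for $U^{c+\eta}$ from \eqref{super}, divide by $\eta$, and pass to the limit. We get
\[
L\nn=\tilde V\nn+\mm+g,\qquad |\tilde V-f'(u_\sigma)|\le C(u_{\sigma+}-u_\sigma).
\]
Since $L$ does not differentiate in $\sigma$, this equation can be integrated over any bounded Borel set $S$ of values of $\sigma$. Writing a subscript $S$ for these integrals, we have
\begin{equation}\label{nS}
L\nn_S=V_S\nn_S+\mm_S+g_S,
\end{equation}
where $V_S$ is an average of $\tilde V$ over $S$. The source $\mm_S+g_S$ is bounded. By parabolic regularity, $\nn_S$ is a continuous strong solution, and
\begin{equation}\label{nsup}
\nn_S(z)\le C\int_{|z'-z|<1}\nn_S+C\sup_{|z'-z|<1}(\mm_S+|g_S|).
\end{equation}

{\bf Step 3: continuity of $U$.} Take $S=\{\sigma\}$. Then $g_S=0$ and $\mm_S=j:=u_{\sigma+}-u_\sigma$. The measure $\nn$ is finite on $\R\times\cQ$. So the argument for \eqref{jump}, together with \eqref{nsup}, gives $\sup_x\nn_S\to0$ as $t\to-\infty$.

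Let $V=V[u_\sigma,u_{\sigma+}]$, so that $(L-V)j=0$. By \eqref{nS}, for some $T$,
\[
(L-V)\nn_S\ge j\,(1-C\nn_S)\ge j/2\qquad(t\le-T).
\]
The maximum principle gives $\nn_S\ge\frac12(t-t_1)j$ for $t_1\le t\le-T$. Letting $t_1\to-\infty$ shows that $j\equiv0$. Hence $U$ is continuous.

{\bf Step 4: the Lipschitz bound.} Let $S$ be $[0,\eps]$ with the countably many $\sigma$ for which $\nn_{\{\sigma\}}\ne0$ removed. Put $\Phi=\nn_S$. A finite measure without atoms gives uniformly small mass to short intervals. So \eqref{equi}, \eqref{nsup} and the continuity of $U$ give
\[
\sup\varpi\Phi\to0\qquad\text{as }\eps\to0,
\]
uniformly in the position of the interval.

By continuity, $\mm_S=u_\eps-u_0$. By \eqref{gain}, the function $G=\mm_S+g_S$ satisfies $G\ge\kappa\eps p$ and $\mm_S\le G+C\eps W$. For $0<\delta\le\eps$ we have $|V_S-V_\delta|\le C\mm_S$. Thus, for a fixed small $\eps$,
\[
(L-V_\delta)\Phi\ge G-C\mm_S\Phi\ge G(1-C\Phi)-C\eps W\Phi\ge\tfrac14\kappa\eps p .
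\]
The function $Z=d_\delta-B_\delta\psi$ has amplitude $0$, and $(L-V_\delta)Z\le Cp$. Lemma \ref{mp} gives $d_\delta\le C\Phi/\eps+CW$ for all $\delta\le\eps$. Proposition \ref{lip} now applies. This completes the proof of Theorem \ref{main}.

\section{Breakdown of Continuity: Resonant Minimal Speed}

\begin{theorem}\label{counter}
Let $N=2$ and let $k$ be any unit vector. There are a smooth, space-time periodic, incompressible flow $b$ of mean zero and a $C^\infty$ reaction $f$ satisfying \eqref{kpp} such that, at the speed $c^*$:
\begin{itemize}
\item[(a)] the least front is discontinuous, and two distinct waves have the same amplitude;
\item[(b)] there is no continuous front that is nonincreasing in $s$;
\item[(c)] if $k$ is irrational, there is no continuous front.
\end{itemize}
\end{theorem}

\begin{proof}
{\bf Step 1: the flow.} Choose $a\in\Z^2$ with $c:=k\cdot a>0$. Let $Y:\R^2\to\R^2$ be smooth, with $Y(y)-y$ periodic and $Y=0$ for $|y|\le1/3$. Put $\Xi=k\cdot Y$ and $A_0=\nabla^\perp(a'\cdot Y)$, where $a'$ is chosen so that $A_0$ has mean $a$.

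Let $A_1$ be the periodic extension of $\chi(|y|)y^\perp$, where $\chi$ is smooth, equals $1$ on $[0,1/4]$, and is supported in $[0,1/3)$. For large $\Omega$ put
\[
A=A_0+\Omega A_1,\qquad b(x,t)=A(x-at)-a .
\]
This $b$ is smooth, periodic, incompressible and of mean zero. In the variable $y=x-at$ we have $s=k\cdot y$, and \eqref{eq} becomes autonomous:
\begin{equation}\label{aut}
u_t=\Delta u+A(y)\cdot\nabla u+f(u).
\end{equation}

{\bf Step 2: the reaction.} We have $\mu(\nu)-c\nu=f'(0)+e(\nu)$. Here $e(\nu)$ is the principal eigenvalue of $\Delta+A\cdot\nabla$ on functions $e^{-\nu\Xi}\varphi$ with $\varphi$ periodic. Normalize the eigenfunction by $\int\varphi^2=1$ on the unit square. Since $\nabla\cdot A=0$ and $A_1\cdot\nabla\Xi=0$,
\[
e(\nu)=-\int|\nabla\varphi|^2+\int\bigl(\nu^2|\nabla\Xi|^2-\nu A_0\cdot\nabla\Xi\bigr)\varphi^2 .
\]
The mean of $A_0\cdot\nabla\Xi$ is $c$. So Poincar\'e's inequality gives $e(\nu)\le-c\nu+C\nu^2$, with $C$ independent of $\Omega$. Hence
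\[
r_\Omega:=-\min_{\nu>0}e(\nu)\ge r_0>0,
\]
with $r_0$ independent of $\Omega$. If $f'(0)=r_\Omega$, then $c^*=c$.

Let
\[
f_*(u)=\frac{512}{\Lambda}\,e^{\Lambda(u-1/2)},\qquad I=\Bigl[\frac12-\frac4\Lambda,\ \frac12+\frac1\Lambda\Bigr].
\]
Fix $\Lambda$ so large that $I\subset(\frac14,\frac34)$ and $f_*(u)<\min(1,r_0u)$ on $I$. For each $\Omega$, choose a smooth $f\le1$ satisfying \eqref{kpp}, with $f'(0)=r_\Omega$ and $f=f_*$ on $I$.

The function
\[
u_*(y)=\frac12-\frac2\Lambda\log(1+64|y|^2)
\]
solves $\Delta u_*+f_*(u_*)=0$. It takes values in the interior of $I$ for $|y|\le1/4$. The linearized equation has the solution $(1-64|y|^2)/(1+64|y|^2)$, which vanishes on $|y|=1/8$. By strict monotonicity of the Dirichlet eigenvalue in the domain, there is a smooth radial $\varphi$, supported in $|y|<1/5$, with
\begin{equation}\label{unstable}
\int|\nabla\varphi|^2<\int f_*'(u_*)\varphi^2 .
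\end{equation}

{\bf Step 3: a forbidden value.} We claim that the following holds for large $\Omega$. There are no stationary solutions $0\le u<u'\le1$ of \eqref{aut} such that both $u(0)$ and $u'(0)$ are within $1/\Omega$ of $1/2$.

Suppose that such pairs exist along a sequence $\Omega\to\infty$. In polar coordinates $(\varrho,\vartheta)$ on the disc $\varrho<1/4$, we have $A\cdot\nabla=\Omega\partial_\vartheta$. So $\hat u=u(\varrho,\vartheta-\Omega t)$ solves
\[
\hat u_t-\Delta\hat u=f(\hat u)\in[0,1].
\]
Thus $\hat u$ is locally H\"older continuous, uniformly in $\Omega$. Its period in $t$ is $2\pi/\Omega$. Any limit is therefore stationary and radial. It equals $1/2$ at the origin, and it solves $\Delta u+f_*(u)=0$ wherever its value is interior to $I$. By uniqueness for the radial equation, the limit is $u_*$. The same is true for $u'$.

The function $v=u'-u>0$ solves $-\Delta v-\Omega v_\vartheta=Vv$, and $V\to f_*'(u_*)$ uniformly on $\varrho\le1/5$. Multiply by $\varphi^2/v$ and integrate. The rotation term is $\Omega\int\varphi^2\partial_\vartheta\log v=0$. We obtain $\int V\varphi^2\le\int|\nabla\varphi|^2$, which contradicts \eqref{unstable} for large $\Omega$.

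{\bf Step 4: conclusion.} Fix $\Omega$ as in Step 3. The value of a leaf at the origin runs from $0$ to $1$ as $\sigma$ increases. So Step 3 and the strong maximum principle exclude any continuous nonincreasing front whose leaves are stationary in the frame of \eqref{aut}.

In this frame $h$ is stationary, so time translation preserves waves and their amplitudes. By minimality, the leaves of the least front are stationary. Hence the least front is discontinuous, and $u_\sigma\ne u_{\sigma+}$ for some $\sigma$. This proves (a).

Let $k$ be irrational, and let $\tilde U$ be a continuous front. Each leaf is dense in $\R\times(\R/\Z)^3$. By Theorem \ref{exist}(a), after a translation $\tilde U/h\to1$ uniformly. Lemma \ref{slide} then gives $\tilde U=U$, which contradicts (a). This proves (c), and also (b) for irrational $k$.

Let $k$ be rational, and let $\tilde U$ be a continuous nonincreasing front. Its leaves are periodic in $t$ and along $k^\perp$, so slabs are compact modulo the periods. Let $u$ be a time translate of $\tilde u_\sigma$. For $\sigma'\ge\sigma$, the amplitude of $\tilde u_{\sigma'}$ is at least that of $u$. As in Lemma \ref{slide}, $u\le\tilde u_{\sigma'}$ for large $\sigma'$, and it is enough to check this inequality on a fixed slab.

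Decrease $\sigma'$. Either we reach $u\le\tilde u_\sigma$, or there is a contact point, and then $u\equiv\tilde u_{\sigma'}\ge\tilde u_\sigma$. In both cases $u$ and $\tilde u_\sigma$ are ordered. They have the same time average, so they are equal. The leaves are therefore stationary, which has been excluded. This proves (b).
\end{proof}

\section{Appendix: Properties of the Eigenvalue Problem}

The principal eigenvalue is simple and has positive direct and adjoint eigenfunctions \cite{He}. Hence $\mu$, $\phi_\nu$ and $\phi_\nu^*$ may be taken smooth in $\nu$. Also $\mu(0)=r$, and $\mu$ grows quadratically \cite{NRX}. For fixed $\nu$ let
\[
\cM=\partial_t-\Delta-\tilde b\cdot\nabla,\qquad \tilde b=b+2\nabla\log E_\nu .
\]
For $\nu=\lambda$ this is the operator $E^{-1}(L-r)E$ of section 2.

\begin{lemma}\label{app}
We have $\mu'(0)=0$ and $\mu''>0$. The function $\xi=s-\partial_\nu\log\phi_\nu$ satisfies $\cM\xi=\mu'(\nu)-c$. There are a vector $\vv$ with $k\cdot\vv=\mu'(\nu)$ and a map $X$, with $X-(x-\vv t)$ periodic, such that $\cM X=0$.

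In the cylinders
\[
\{|x-x_0-\vv(t-t_0)|<T,\ t_0-T^2<t\le t_0\},
\]
Harnack's inequality for nonnegative solutions of $\cM H=0$ holds with a constant independent of $T$. So does the bound of a nonnegative subsolution at $(x_0,t_0)$ by its mean. Bounded entire solutions are constant.
\end{lemma}

\begin{proof}
The periodic density $\varrho=\phi_\nu\phi_\nu^*$ solves $\cM^*\varrho=0$. Its integral over the spatial cell does not depend on $t$, and we normalize it to $1$. Put $\vv=-\int_\cQ\varrho\,\tilde b$. The Fredholm alternative gives $X$.

The function
\[
\Theta=\log(E_{\nu'}/E_\nu)+\bigl(\mu(\nu')-\mu(\nu)-c(\nu'-\nu)\bigr)t
\]
satisfies $\cM e^\Theta=0$, that is, $\cM\Theta=|\nabla\Theta|^2$. Differentiating once at $\nu'=\nu$ gives $\cM\xi=\mu'-c$. Integrating this against $\varrho$ gives $k\cdot\vv=\mu'$. For $\nu=0$ we have $\varrho=1$, so $\mu'(0)=0$ and hence $c^*>0$. Differentiating twice and integrating gives
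\[
\mu''=2\int_\cQ\varrho\,|\nabla\xi|^2>0,
\]
because $\nabla\xi$ has mean $k$.

We now put $\cM$ in divergence form, adapting a device of \cite{AL}. Moser's construction \cite{Mo} gives a smooth family of diffeomorphisms $x\mapsto y(x,t)$, with $y-x$ periodic in $(x,t)$ and Jacobian $\varrho$. In the variable $y$,
\[
\cM=\partial_t-\nabla\cdot(a\nabla)-\hat b\cdot\nabla,
\]
where $a$ is positive definite and all coefficients are periodic. The invariant density is now $1$, so $\nabla\cdot\hat b=0$.

Let $\bar b(t)$ be the spatial mean of $\hat b$. Then $(\hat b-\bar b)\cdot\nabla=\nabla\cdot(S\nabla)$ for a periodic skew matrix $S$. Integrating $\cM y$ over the cell gives $\int_0^1\bar b\,dt=-\vv$. In the variable
\[
y+\int_0^t\bar b=x-\vv t+O(1),
\]
the operator is $\partial_t-\nabla\cdot((a+S)\nabla)$, with bounded and uniformly elliptic coefficients.

For such operators, Harnack's inequality, the bound by the mean, and the H\"older estimate hold with scale invariant constants \cite{AS}. The H\"older estimate on large cylinders shows that bounded entire solutions are constant. On cylinders of bounded size, the assertions are the usual local estimates.
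\end{proof}

\section{Conclusions}

KPP fronts in space-time periodic incompressible flows are classical and unique at almost every speed. The same holds at every nonresonant speed in rational directions, and at every speed when $f(u)/u$ is nonincreasing. Under the KPP condition alone, continuity can fail at a resonant minimal speed.

One case of the regularity question is not settled here. If $k$ is irrational and $f(u)/u$ is not monotone, a null set of nonresonant speeds remains, and it may contain $c^*$. At these speeds we have proved uniqueness and the exact decay, but not continuity. We have also not treated positive reactions that violate the KPP condition.

\end{document}
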